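\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Replication formula for harmonic Maass functions]{A Short Proof of the Replication Formula for Harmonic Maass Functions on Modular Curves of Any Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeon, Kang and Kim showed that the replication formulas of Monstrous moonshine hold for the Niebur-Poincar\'e series on any extension of $\G_0(N)$ by Atkin-Lehner involutions. We give a short proof of their theorem. The two sides of the formula are one sum over one set of integral matrices, factored first on the right and then on the left. The first factorization is the Hermite normal form, and the second is its adjugate. All levels, all groups of involutions and all indices are treated at once.
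\end{abstract}
\maketitle

\section{Introduction}

The Hauptmoduls of Monstrous moonshine are tied to one another by the {\it replication formulas} of Conway and Norton \cite{CN}. These express a Faber polynomial of a Hauptmodul as a Hecke-like sum whose terms come from several different groups. Koike \cite{Koike} proved them for the genus zero extensions of $\G_0(N)$ by Atkin-Lehner involutions. Jeon, Kang and Kim \cite{JKK} then found that the genus plays no role, provided that Faber polynomials are replaced by suitable harmonic Maass functions. The purpose of this paper is to give a simpler proof of their result.

Let $N$ be a positive integer. For an exact divisor $Q$ of $N$, meaning that $Q\mid N$ and $(Q,N/Q)=1$, the Atkin-Lehner matrices are the matrices
\begin{equation}\label{AL}
\mat{Qx}{y}{Nz}{Qw}\qquad (x,y,z,w\in\Z)
\end{equation}
of determinant $Q$. If $S$ is a set of exact divisors, $\G=N+S$ stands for the subgroup of ${\rm PSL}_2(\R)$ obtained by adjoining to $\G_0(N)$ these matrices for $Q\in S$. As in \cite[Section 3]{JKK}, $S$ is always the largest set that defines $\G$. Thus $1\in S$, and $S$ is closed under the operation $QQ'/(Q,Q')^2$.

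Let $\tau$ lie in the upper half plane, and put $e(\tau)=e^{2\pi i\tau}$ and $q=e(\tau)$. For each $n\geq1$, the Niebur-Poincar\'e series recalled in Section 2 yields a harmonic Maass function on $\G$ with an expansion
\begin{equation}\label{four}
j_{\G,n}(\tau)=q^{-n}-\bar q^{\,n}+c_\G(n,0)+\sum_{\ell\geq1}\left(c_\G(n,\ell)q^\ell+c_\G(n,-\ell)\bar q^{\,\ell}\right).
\end{equation}
Set $J_{\G,n}:=j_{\G,n}-c_\G(n,0)$. For $m\geq1$, the {\it $m$-plicate} of this function is $J_{\G,n}^{(m)}:=J_{\G^{(m)},n}$, where
\begin{equation}\label{rep}
\G^{(m)}:=N^{(m)}+S^{(m)},\qquad N^{(m)}:=\frac{N}{(m,N)},\qquad S^{(m)}:=\{Q\in S:(m,Q)=1\}.
\end{equation}
We also use the operators
$$f|U^*_d(\tau):=\sum_{b=0}^{d-1}f\left(\frac{\tau+b}{d}\right).$$
The results to be proved are Theorems 1.1 and 1.3 and Corollary 1.4 of \cite{JKK}. In all of them, $\G=N+S$ and $n\geq 1$ are arbitrary.

\begin{thm}[{\it $p$-plication formula}]\label{ppli}
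If $p$ is a prime, then
$$J_{\G,n}|U^*_p(\tau)+J_{\G,n}^{(p)}(p\tau)=J_{\G,pn}(\tau)+pJ_{\G,\frac np}^{(p)}(\tau),$$
where the last term is omitted when $p\nmid n$.
\end{thm}

This is the prime case of a formula for the following operators.

\begin{df}\label{hecke}
For a prime power $p^r$, put
$$J_{\G,n}|T(p^r)(\tau):=\sum_{ad=p^r}J_{\G,n}^{(a)}|U^*_d(a\tau).$$
For general $m$, $T(m)$ is the composite of the $T(p^r)$ with $p^r\parallel m$. In this composite, as in \cite[Section 4]{JKK}, each factor acts term by term on a linear combination of functions $J_{\G',n'}$.
\end{df}

\begin{thm}[{\it replication formula}]\label{replic}
For every $m\geq1$,
\begin{equation}\label{main}
J_{\G,n}|T(m)(\tau)=\sum_{ad=m}J_{\G,n}^{(a)}|U^*_d(a\tau)=\sum_{d\mid(m,n)}d\,J_{\G,\frac{mn}{d^2}}^{(d)}(\tau).
\end{equation}
\end{thm}

When $n=1$, the last sum has a single term, so the functions $J_{\G,m}$ make up a Hecke system.

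\begin{cor}\label{system}
For every $m\geq1$, we have $J_{\G,m}=J_{\G,1}|T(m)$.
\end{cor}

The only earlier proof in this generality that we know is the one in \cite[Sections 2--4]{JKK}, which is modeled on Koike's. After four lemmas on cosets and Atkin-Lehner involutions, it separates the primes $p\mid N$ into five cases and proves an expansion formula and a compression formula in each. These ten formulas, together with a separate argument for $p\nmid N$, give Theorem \ref{ppli}. An induction on the exponent then reaches prime powers, and a second induction reaches all $m$.

We instead prove the second equality in \eqref{main} directly for every $m$. The idea is to sum over the matrices of shape \eqref{AL} that have determinant $Qm$ and satisfy $(z,Q)=1$. When these are put in Hermite normal form, the groups $\G^{(a)}$ appear by themselves, and we obtain one side of the formula. The set is stable under taking adjugates, and this gives the other side.

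\begin{rmk}
(1) For $N=1$, our argument is the classical computation of Hecke operators on Poincar\'e series, which goes back to Petersson (see \cite[Chapter 6]{Iwaniec}). What we add is a set of matrices that makes this computation work for every $N+S$ and every $m$. For $\G=\G_0(N)$, the set consists of all elements of determinant $m$ in the Eichler order $\sm{\Z}{\Z}{N\Z}{\Z}$. The usual Hecke operator \cite[Section 3.3]{Shimura} keeps only those whose upper left entry is prime to $N$, and that restriction breaks the symmetry under adjugates.

(2) Several related results are known. For $\G_0(N)$, Corollary \ref{system} is in \cite[Theorem 1.1 (2)]{BKLOR} when $(m,N)=1$, and a version for Maass-Poincar\'e series is in \cite[Proposition 3.1]{BM}. For the same group, $p$-plication formulas for Niebur-Poincar\'e series and polyharmonic Maass forms are proved in \cite[Section 4]{JKKM}. Duncan and Frenkel \cite{DF} study Hecke operators on Rademacher sums. In genus zero, replicability of larger classes of Hauptmoduls is proved in \cite{CuN,Fer}, and Toomey \cite{Toomey} relates cosets in $\G$ to upper triangular Hecke matrices in order to study zeros of replicable functions. None of these results is used below.
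\end{rmk}

The paper has two further sections. Section 2 recalls the Niebur-Poincar\'e series and proves the one coset lemma that we need. Section 3 deduces Theorems \ref{ppli} and \ref{replic} from it.

\section{Niebur-Poincar\'e series and coset decompositions}

By \cite[Lemmas 8 and 9]{AL}, every element of $\G=N+S$ is represented by an Atkin-Lehner matrix with $Q\in S$. Such a matrix satisfies
\begin{equation}\label{det}
Qxw-\frac NQ\,yz=1,
\end{equation}
so its entries have no common factor and the representative is unique up to sign. From now on we regard $\G$ as the set of these integral matrices, and we never rescale a product of matrices. Put $T=\sm1101$ and $\G_\infty=\{\pm T^t:t\in\Z\}$.

The same conventions apply to $\G^{(m)}$, since $S^{(m)}$ consists of exact divisors of $N^{(m)}$, contains $1$, and is closed under $QQ'/(Q,Q')^2$. It is clear from \eqref{rep} that
\begin{equation}\label{iter}
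(\G^{(m)})^{(m')}=\G^{(mm')}.
\end{equation}
For a prime $p$, an exact divisor of $N$ divides $N^{(p)}$ if and only if it is prime to $p$. Hence \eqref{rep} agrees with the definition in \cite{JKK}, which is given one prime at a time.

Let $I_\nu$ be the $I$-Bessel function. For $\tau=u+iv$, define
$$\phi_s(\tau):=2\pi\sqrt v\,I_{s-\frac12}(2\pi v)\,e(-u),\qquad
F_{\G,n}(\tau,s):=\sum_{\g\in\G_\infty\backslash\G}\phi_s(n\cdot\g\tau).$$
The normalization is such that $\phi_1(n\tau)=q^{-n}-\bar q^{\,n}$. The series converges absolutely for $s>1$ and continues analytically to $s=1$, and its value there,
\begin{equation}\label{lim}
j_{\G,n}(\tau):=\lim_{s\to1^+}F_{\G,n}(\tau,s),
\end{equation}
has the expansion \eqref{four} (see \cite{Niebur} and \cite[Proposition 3.1]{BKLOR}). These facts, which are already needed to define $J_{\G,n}$, are our only analytic input. Of the function $\phi_s$ itself we use only the property
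\begin{equation}\label{shift}
\phi_s(\tau+t)=e(-t)\phi_s(\tau)\qquad(t\in\R).
\end{equation}

For $m\geq1$, we now introduce the set
\begin{equation}\label{delta}
\Delta_m:=\bigsqcup_{Q\in S}\left\{A=\mat{Qx}{y}{Nz}{Qw}:\ x,y,z,w\in\Z,\ \det A=Qm,\ (z,Q)=1\right\}.
\end{equation}
It is stable under left multiplication by $\G_\infty$, and $\Delta_1=\G$ by \eqref{det}.

\begin{lem}\label{cosets}
For each $a\mid m$, let $\mathcal R_a$ be a set of representatives for $\G_\infty\backslash\G^{(a)}$. Let $(a,b,d)$ run over the integer triples with $ad=m$ and $0\leq b<d$. Then each of the following lists represents every class of $\G_\infty\backslash\Delta_m$ exactly once:
$$\text{\rm(1)}\quad \g\mat ab0d\quad(\g\in\mathcal R_a),\qquad\qquad
\text{\rm(2)}\quad \mat ab0d\g\quad(\g\in\mathcal R_d).$$
\end{lem}

\begin{proof}
(1) It suffices to show that
\begin{equation}\label{left}
\Delta_m=\bigsqcup_{ad=m}\ \bigsqcup_{0\leq b<d}\G^{(a)}\mat ab0d.
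\end{equation}
A matrix on either side has determinant $Qm$ for some $Q\in S$, and its bottom row is divisible by $Q$. So fix $Q\in S$, write $N=QR$, and let $A$ be any integral matrix with these two properties. Divide its bottom row by $Q$ and take the Hermite normal form. This shows that $A$ can be written in exactly one way as
$$A=\g\mat ab0d,\qquad \g=\mat{\alpha}{\beta}{Q\kappa}{Q\delta},\qquad \mat\alpha\beta\kappa\delta\in{\rm SL}_2(\Z),$$
with $ad=m$ and $0\leq b<d$. Every element of $\G^{(a)}$ of determinant $Q$ has the shape required of $\g$. Therefore \eqref{left} amounts to the claim that $A\in\Delta_m$ if and only if $\g\in\G^{(a)}$.

The first column of $A$ has entries $a\alpha$ and $Qa\kappa$. As $(Q,R)=1$, we have $A\in\Delta_m$ if and only if
$$(a\kappa,Q)=1,\qquad Q\mid a\alpha,\qquad R\mid a\kappa.$$
Since $(\alpha,\kappa)=1$, these conditions are equivalent to
$$(a,Q)=1,\qquad Q\mid\alpha,\qquad \frac{R}{(a,R)}\ \Big|\ \kappa.$$
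The first of these says that $Q\in S^{(a)}$. When it holds, $N^{(a)}=QR/(a,R)$, and the other two say that $\g$ is an Atkin-Lehner matrix of level $N^{(a)}$. This proves the claim.

(2) The adjugate map $\sm\alpha\beta\kappa\delta\mapsto\sm{\delta}{-\beta}{-\kappa}{\alpha}$ is an involution that reverses products. In \eqref{delta} it exchanges $x$ and $w$ and changes the signs of $y$ and $z$. So it preserves $\Delta_m$, and likewise each $\G^{(a)}$. Applying it to \eqref{left} and exchanging the letters $a$ and $d$, we get
$$\Delta_m=\bigsqcup_{ad=m}\ \bigsqcup_{-a<b\leq0}\mat ab0d\G^{(d)}.$$
Each element of $\G^{(d)}$ is uniquely $\pm T^t\g$ with $\g\in\mathcal R_d$, and $\sm ab0dT^t=\sm{a}{b+at}{0}{d}$. Hence each element of $\Delta_m$ is uniquely $\pm\sm ab0d\g$ with $a,d>0$, $ad=m$, $b\in\Z$ and $\g\in\mathcal R_d$. Left multiplication by $T^t$ replaces $b$ by $b+dt$, and (2) follows.
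\end{proof}

\section{Proof of replication formula for $J_{\G,n}(\tau)$}

\begin{proof}[Proof of Theorem \ref{replic}]
For $s>1$, we evaluate
$$\Sigma:=\sum_{A\in\G_\infty\backslash\Delta_m}\phi_s(n\cdot A\tau)$$
with each list of Lemma \ref{cosets}. List (1) shows that the sum converges absolutely and that
$$\Sigma=\sum_{ad=m}\sum_{b=0}^{d-1}F_{\G^{(a)},n}\left(\frac{a\tau+b}{d},s\right).$$
List (2) and \eqref{shift} give
$$\Sigma=\sum_{ad=m}\left(\sum_{b=0}^{d-1}e\left(-\frac{nb}{d}\right)\right)\sum_{\g\in\mathcal R_d}\phi_s\left(\frac{na}{d}\cdot\g\tau\right)
=\sum_{d\mid(m,n)}d\,F_{\G^{(d)},\frac{mn}{d^2}}(\tau,s),$$
because the sum over $b$ equals $d$ if $d\mid n$ and vanishes otherwise. We equate these two finite sums of Niebur-Poincar\'e series and let $s\to1^+$. By \eqref{lim},
\begin{equation}\label{small}
\sum_{ad=m}j_{\G^{(a)},n}|U^*_d(a\tau)=\sum_{d\mid(m,n)}d\,j_{\G^{(d)},\frac{mn}{d^2}}(\tau).
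\end{equation}
If $f$ has an expansion in $q$ and $\bar q$ with no constant term, then so does $f|U^*_d(a\tau)$. Removing the constant term from both sides of \eqref{small} therefore replaces every $j$ by $J$. This proves the second equality in \eqref{main} for all $m$.

It remains to identify the common value with $J_{\G,n}|T(m)$. For prime powers this is Definition \ref{hecke}. If it holds for coprime $m_1$ and $m_2$, and for all $\G$ and $n$, then \eqref{iter} gives
$$J_{\G,n}|T(m_1)|T(m_2)=\sum_{d_1\mid(m_1,n)}\ \sum_{d_2\mid(m_2,\,m_1n/d_1^2)}d_1d_2\,J_{\G,\frac{m_1m_2n}{(d_1d_2)^2}}^{(d_1d_2)}.$$
Here $(m_2,m_1n/d_1^2)=(m_2,n)$, so $d_1d_2$ runs once over the divisors of $(m_1m_2,n)$. We obtain the last sum in \eqref{main} for $m=m_1m_2$, whichever factor is applied first. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ppli} and Corollary \ref{system}]
Take $m=p$ and $n=1$, respectively, in \eqref{main}.
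\end{proof}

\end{document}
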